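\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\title{A simple $\omega$-categorical theory with no invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathfrak C}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
We construct a theory in a finite binary language which is $\omega$-categorical, supersimple of $SU$-rank $1$, and has independent $n$-amalgamation for all $n$, in which every Keisler measure invariant over a finite set $A$ is concentrated on $\acl(A)$. In particular it has no automorphism invariant Keisler measure, so a theory which is both simple and small need not be amenable.

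A variant is extremely amenable and has a nonforking formula which, apart from algebraic points, has measure $0$ for every measure invariant over any finite set. These results strengthen the examples concerning automorphism invariant measures due to Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay and Ramsey.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

We first describe the problem informally. Given a structure with many symmetries, one can ask for a notion of ``random element'' which respects them, that is, a finitely additive probability measure on the definable sets which is invariant under all automorphisms. The random graph has such a measure: toss a coin for each vertex to decide whether the random element is joined to it. The rational points of a circle, with their cyclic order, have none, since all half-open arcs look alike and the circle can be cut into two arcs as well as into three.

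The structures with a \emph{simple} theory, such as the random graph, carry an invariant notion of ``large definable set'' which behaves in many ways like having positive measure. Chernikov, Hrushovski, Kruckman, Krupi\'nski, Moconja, Pillay and Ramsey \cite{CHK} showed that there need not be a measure behind this notion. A large set can be null for every invariant measure, and there may be no invariant measure at all. Their example without measures comes from a paradoxical decomposition of a definable group. They also proved that such groups cannot occur in \emph{small} theories. This applies in particular to $\omega$-categorical structures, those whose automorphism group has finitely many orbits on $n$-tuples for every $n$.

One might therefore hope that simplicity and $\omega$-categoricity together produce some invariant measure, perhaps after fixing finitely many points. We show that they produce only the trivial ones. Our example is a colouring of the ordered pairs from a countable set by finitely many colours. Whichever finite set of points is fixed, every measure invariant under the remaining symmetries lives on the finitely many points whose orbit is finite.

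\medskip
We turn to precise statements. We work in a sufficiently saturated and homogeneous model $\C$ of a complete theory. Elements, sets of parameters and $\acl$ refer to the home sort, until imaginaries are treated in Section \ref{sec:add}. We write $[n]$ for $\{1,\ldots,n\}$. Our reference for simple theories is \cite{Wagner}.

\begin{Definition}
\begin{enumerate}[(i)]
\item A \emph{Keisler measure} in a finite tuple of variables $x$ is a finitely additive probability measure on the sets defined by formulas $\phi(x)$ with parameters from $\C$. It is \emph{$A$-invariant} if it is preserved by $\Aut(\C/A)$.
\item A formula $\phi(x)$ with parameters is \emph{universally null over $A$} if it has measure $0$ for every $A$-invariant Keisler measure in $x$.
\item The theory is \emph{amenable} \cite{HKP} if every complete type over $\emptyset$ in finitely many variables extends to an $\emptyset$-invariant Keisler measure. It is \emph{extremely amenable} if these measures can be taken to be global types.
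\end{enumerate}
\end{Definition}

The following standard observations mark the limits of what can happen.

\begin{Fact}\label{fact:limits}
In any theory with infinite models:
\begin{enumerate}[(i)]
\item a formula which forks over $A$ is universally null over $A$;
\item a formula with a solution in $\acl(A)$ is not universally null over $A$;
\item if $A$ is infinite, there is an $A$-invariant nonalgebraic global $1$-type.
\end{enumerate}
\end{Fact}
\begin{proof}
For (i) see \cite[Fact 1.2]{CHK}. For (ii), take the uniform measure on the finite $\Aut(\C/A)$-orbit of the solution. For (iii), fix a nonprincipal ultrafilter on $A$ and take the formulas whose set of solutions in $A$ belongs to it.
\end{proof}

So the ideal of universally null formulas lies between the forking ideal and the ideal of formulas with no solution in $\acl(A)$. In stable theories it equals the lower bound \cite[Corollary 1.4]{CHK}. The first main theorem of \cite{CHK} (Theorem 1.5 there) gives an amenable theory of $SU$-rank $1$ in which it is strictly larger. Corollary 1.9 of \cite{CHK} gives a simple theory which is not amenable, derived from a group that is not definably amenable. Chernikov \cite{Chernikov} has since extended the construction of such groups to stable nfcp theories. By \cite[Corollary 4.14]{CHK}, a theory with such a group is never small.

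The closest results for $\omega$-categorical theories are the following. Marimon \cite{Marimon2} found supersimple $\omega$-categorical Hrushovski constructions with a nonforking formula which is universally null over $\emptyset$. Braunfeld, Jahel and Marimon \cite{BJM} found continuum many such examples among ternary homogeneous structures with free amalgamation. All of these examples have invariant global types. We know of no earlier simple theory which is small and not amenable.

There is also a positive result. If a structure is homogeneous in a finite relational language and has disjoint $n$-amalgamation for all $n$, then some invariant measure is positive on every nonforking formula \cite[Section 5.2]{BJM}. Disjoint amalgamation forces $\acl$ to be trivial. The corresponding notion in general is as follows; we state it for $\omega$-categorical simple theories.

\begin{Definition}\label{def:namalg}
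Let $n\geq 2$. An \emph{$n$-amalgamation problem} consists of finite algebraically closed sets $D_S\subseteq\C$, for $S\subsetneq[n]$, and elementary maps $f_{S,S'}:D_S\to D_{S'}$, for $S\subseteq S'$, such that:
\begin{enumerate}[(i)]
\item $f_{S,S}$ is the identity and $f_{S',S''}\circ f_{S,S'}=f_{S,S''}$;
\item for $S\neq\emptyset$, the sets $f_{\{i\},S}(D_{\{i\}})$, $i\in S$, are independent over $f_{\emptyset,S}(D_\emptyset)$, and the algebraic closure of their union is $D_S$.
\end{enumerate}
The theory has \emph{independent $n$-amalgamation} if every such problem can be extended to $S=[n]$, preserving (i) and (ii).
\end{Definition}

Marimon \cite{Marimon1} showed that independent $n$-amalgamation for all $n$ does not imply measurability in the sense of Macpherson and Steinhorn. Our main result shows that it does not yield even one invariant measure.

\begin{Theorem}\label{thm:main}
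There is a complete theory $T^*$ in a finite binary relational language such that:
\begin{enumerate}[(i)]
\item $T^*$ is $\omega$-categorical and supersimple of $SU$-rank $1$, has a unique $1$-type over $\emptyset$, and has independent $n$-amalgamation for all $n\geq 2$;
\item for every finite $A\subseteq\C$, every $A$-invariant Keisler measure in variables $x_1,\ldots,x_m$ gives measure $1$ to the finite set $\acl(A)^m$.
\end{enumerate}
\end{Theorem}

By Fact \ref{fact:limits}, neither the conclusion of (ii) nor its range of sets $A$ can be improved:

\begin{Corollary}\label{cor:main}
In $T^*$:
\begin{enumerate}[(i)]
\item there is no $\emptyset$-invariant Keisler measure, and no expansion by finitely many constants is amenable;
\item for finite $A$, a formula is universally null over $A$ if and only if it has no solution in $\acl(A)$;
\item there is an $A$-invariant Keisler measure in one variable which vanishes on singletons if and only if $A$ is infinite.
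\end{enumerate}
\end{Corollary}

Theorem 1.5 of \cite{CHK} asks in addition for amenability. Under that requirement we obtain the following.

\begin{Theorem}\label{thm:amenable}
There is an extremely amenable theory $T_1^*$ in a finite binary relational language, with all the properties in Theorem \ref{thm:main}(i), and a formula $\phi(x,b)$ which does not fork over $\emptyset$, such that
\[
\mu\big(\phi(\C,b)\setminus\acl(A)\big)=0
\]
for every finite $A$ (which may contain $b$) and every $A$-invariant Keisler measure $\mu$.
\end{Theorem}

The construction combines three known ideas. The obstruction to a measure, in which each of four colours is forced to have measure at least $1/3$, is taken from \cite[Section 3]{CHK}. In place of the free group used there we use Hrushovski's simple $\omega$-categorical predimension construction \cite{Hrushovski}; see also \cite{Evans} and \cite[Section 6.2.1]{Wagner}. That such constructions can have $n$-amalgamation for all $n$ is also due to Hrushovski, as recorded in \cite{Marimon1}. Finally, Evans, Hubi\v cka and Ne\v set\v ril \cite{EHN} used the orientations of sparse graphs, supplied by Hall's theorem, to show that automorphism \emph{groups} of Hrushovski constructions are not amenable. This does not by itself exclude invariant Keisler measures. What we add is a way for every element of the structure to carry a relaxed form of orientation, without changing algebraic closure or losing amalgamation, together with a device for handling all finite sets of parameters at once.

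Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in Section \ref{sec:main}, and Theorem \ref{thm:amenable} in Section \ref{sec:amenable}. In Section \ref{sec:add} we extend Theorem \ref{thm:main}(ii) to imaginaries. We also discuss there the case of quantifier elimination in a finite relational language, which we do not settle.

\section{A simple theory with only algebraic measures over finite sets}\label{sec:main}

Here is an outline of the construction. Every point $x$ will colour all the other points with four colours. Certain triples are marked with a colour $i$, and every $x$ outside such a triple must give the colour $i$ to one of its members. If all points have the same type, an invariant measure in $x$ must then give each colour probability at least $1/3$.

For such colourings to exist, the marked triples have to be sparse enough for each to be assigned a point of its own. A predimension will guarantee this. To deal with a finite set $A$ of parameters we also mark larger sets, made up of $A$ and three more points. The members of $A$ lie inside such a set, so they impose no colouring on it which $x$ could imitate. A second colouring serves only to make all the marked sets definable from binary relations.

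\subsection{The universal theory}\label{sub:univ}

A \emph{hypergraph} on a set $V$ will mean a set of functions $e:\dom(e)\to[4]$, called \emph{edges}, whose domains are nonempty finite subsets of $V$. An edge $e$ \emph{lies in} $X$ if $\dom(e)\subseteq X$. For finite $X\subseteq V$ put
\[
\delta(X)=|X|-|\{\text{edges lying in }X\}|.
\]
Counting edges gives
\begin{equation}\label{eq:submod}
\delta(X\cup Y)+\delta(X\cap Y)\leq\delta(X)+\delta(Y),
\end{equation}
with equality exactly when every edge lying in $X\cup Y$ lies in $X$ or in $Y$.

Our structures consist of a hypergraph and two colourings of the ordered pairs of distinct points,
\[
c(x,a)\in\{1,2,3,4\},\qquad h(x,a)\in\{0,1,2,3,4\}.
\]
Let $L$ be the language with a binary predicate for each value of $c$ and each value of $h$. Let $L^+$ be $L$ together with an $m$-ary predicate $R_z$ for each $m\geq1$ and $z\in[4]^m$. We read $R_z(a_1,\ldots,a_m)$ as saying that the $a_j$ are distinct and the function $a_j\mapsto z_j$ is an edge.

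Put $F(0)=0$ and $F(k)=2^{k^2-1}$ for $k\geq1$. We use only that $F$ is strictly increasing, with
\[
F(1)=1,\qquad F(k+1)\geq 2^{k+1}F(k),\qquad F(k+2)\geq F(k)+3\qquad(k\geq0).
\]
Let $T$ be the universal $L^+$-theory of the structures just described which satisfy:
\begin{enumerate}
\item[(A1)] $\delta(X)\geq0$ and $|X|\leq F(\delta(X))$ for every finite $X$;
\item[(A2)] no edge is a proper restriction of another edge;
\item[(A3)] if $e$ is an edge and $x\notin\dom(e)$, then $c(x,a)=e(a)$ for some $a\in\dom(e)$;
\item[(A4)] if $e$ is an edge and $x\notin\dom(e)$, then $h(x,a)\neq e(a)$ for some $a\in\dom(e)$.
\end{enumerate}
Let $\K$ be the class of finite models of $T$, including the empty one. It has finitely many isomorphism types of each size.

\begin{Definition}
Let $V\models T$. A finite set $A\subseteq V$ is \emph{closed} in $V$, written $A\leq V$, if $\delta(X)>\delta(A)$ for every finite $X$ with $A\subsetneq X\subseteq V$. For finite $X\subseteq V$, let $d(X)$ be the least value of $\delta$ on a finite superset of $X$, and let $d(X/Y)=d(X\cup Y)-d(Y)$.
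\end{Definition}

By (A1), the empty set and all singletons are closed. The next lemma is standard.

\begin{Lemma}\label{lem:closed}
Let $V\models T$ and let $X\subseteq V$ be finite.
\begin{enumerate}[(i)]
\item If $A\leq V$ then $A\cap X\leq X$.
\item If $A\leq B\leq V$ then $A\leq V$.
\item There is a least closed set $\cl(X)$ containing $X$. It satisfies $\delta(\cl(X))=d(X)$ and $|\cl(X)|\leq F(|X|)$.
\item $d$ is the dimension function of a pregeometry whose closure operator on finite sets is $\cl$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If $A\cap X\subsetneq Y\subseteq X$, then $\delta(Y)-\delta(A\cap X)\geq\delta(A\cup Y)-\delta(A)>0$ by \eqref{eq:submod}.

(ii) If $A\subsetneq Y$, then $\delta(Y)\geq\delta(Y\cap B)\geq\delta(A)$ by (i). The first inequality is strict if $Y\not\subseteq B$, and the second is strict otherwise.

(iii) By \eqref{eq:submod}, the supersets $Y$ of $X$ with $\delta(Y)=d(X)$ are closed under unions and intersections. They have size at most $F(d(X))\leq F(|X|)$, so there is a largest one, $Y_0$, and it is closed. If $A\supseteq X$ is closed, then $A\cap Y_0\leq Y_0$ and $\delta(A\cap Y_0)\geq\delta(Y_0)$, so $Y_0\subseteq A$.

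(iv) We have $d(\emptyset)=0$ and $d(X)\leq d(X\cup\{b\})\leq d(X)+1$. Applying \eqref{eq:submod} to $\cl(X)$ and $\cl(Y)$ shows that $d$ is submodular. By the proof of (iii), $d(X\cup\{b\})=d(X)$ exactly when $b\in\cl(X)$.
\end{proof}

\subsection{Matchings and amalgamation}\label{sub:amalg}

We treat $n$-amalgamation for all $n$ simultaneously. We write $D_i$ for $D_{\{i\}}$.

\begin{Definition}\label{def:system}
Let $n\geq2$. An \emph{$n$-system} is a family $(D_S:S\subsetneq[n])$ of members of $\K$ such that:
\begin{enumerate}[(a)]
\item $D_S\cap D_{S'}=D_{S\cap S'}$, and $D_S$ is a closed substructure of $D_{S'}$ whenever $S\subseteq S'$;
\item for $|S|\geq2$ we have
\[
\delta(D_S)-\delta(D_\emptyset)=\sum_{i\in S}\big(\delta(D_i)-\delta(D_\emptyset)\big),
\]
and $\delta(X)\geq\delta(D_S)$ whenever $\bigcup_{i\in S}D_i\subseteq X\subseteq D_S$.
\end{enumerate}
\end{Definition}

Fix an $n$-system. In this subsection $S$ and $S'$ range over proper subsets of $[n]$. Let $D$ be the hypergraph whose points and edges are those of the $D_S$. By (a), the hypergraph induced by $D$ on $D_S$ is the given one. Also by (a), for each point or edge of $D$ there is a least $S$ such that it lies in $D_S$. We call this $S$ its \emph{support}. For $X\subseteq D$ put
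\[
\delta_S(X)=|\{\text{points of $X$ with support }S\}|-|\{\text{edges lying in $X$ with support }S\}|.
\]
Then
\begin{equation}\label{eq:sum}
\delta(X)=\sum_S\delta_S(X),\qquad \delta(X\cap D_S)=\sum_{S'\subseteq S}\delta_{S'}(X).
\end{equation}

\begin{Lemma}\label{lem:support}
Let $X\subseteq D$.
\begin{enumerate}[(i)]
\item $\delta_S(D)=0$ if $|S|\geq2$.
\item $\delta_S(X)\geq0$ for all $S$.
\item If $X$ contains a point with support $S$, and $i\in S$, then $\delta_{S'}(X)>0$ for some $S'$ with $i\in S'\subseteq S$.
\item There is an injective map $e\mapsto a(e)$ from edges of $D$ to points of $D$ such that $a(e)\in\dom(e)$ and $\supp(a(e))=\supp(e)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By \eqref{eq:sum}, $\delta_\emptyset(D)=\delta(D_\emptyset)$ and $\delta_{\{i\}}(D)=\delta(D_i)-\delta(D_\emptyset)$. So the equation in (b) says that the sum of $\delta_{S'}(D)$ over $S'\subseteq S$ with $|S'|\geq2$ is $0$. Now use induction on $|S|$.

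(ii) We have $\delta_\emptyset(X)=\delta(X\cap D_\emptyset)\geq0$. For $S\neq\emptyset$ let
\[
X^+=(X\cap D_S)\cup\bigcup_{S'\subsetneq S}D_{S'}.
\]
This set has the same points with support $S$ as $X$, and contains every edge with support $S$ lying in $X$. Hence
\[
\delta_S(X)\geq\delta_S(X^+)=\delta(X^+)-\sum_{S'\subsetneq S}\delta_{S'}(D).
\]
If $|S|=1$, the right side is $\delta(X^+)-\delta(D_\emptyset)$, which is nonnegative as $D_\emptyset\leq D_S$. If $|S|\geq2$, it is $\delta(X^+)-\delta(D_S)$ by (i), which is nonnegative by (b).

(iii) By Lemma \ref{lem:closed}(i), $X\cap D_{S\setminus\{i\}}$ is closed in $X\cap D_S$, and by hypothesis it is a proper subset. Therefore
\[
0<\delta(X\cap D_S)-\delta(X\cap D_{S\setminus\{i\}})=\sum_{i\in S'\subseteq S}\delta_{S'}(X).
\]

(iv) Take any $k$ edges with support $S$, and apply (ii) to the union of their domains. We find that this union contains at least $k$ points with support $S$. Hall's marriage theorem, applied to each $S$ separately, gives the map.
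\end{proof}

\begin{Proposition}\label{prop:amalg}
The colourings of the $D_S$ extend to $D$ in such a way that $D\in\K$. Each $D_S$ is closed in $D$, and
\[
\delta(D)-\delta(D_\emptyset)=\sum_{i\in[n]}\big(\delta(D_i)-\delta(D_\emptyset)\big).
\]
\end{Proposition}
\begin{proof}
The formula for $\delta(D)$ follows from \eqref{eq:sum} and Lemma \ref{lem:support}(i).

Suppose $D_S\subsetneq X\subseteq D$. Then $\delta(X)-\delta(D_S)$ is the sum of the nonnegative numbers $\delta_{S'}(X)$ for $S'\not\subseteq S$. The support of some point of $X$ contains an index $i\notin S$, so by Lemma \ref{lem:support}(iii) one of these numbers is positive. Thus $D_S\leq D$.

We check (A1). Let $X\subseteq D$ and $k=\delta(X)$. We may assume that $X$ is contained in no $D_S$. Then each $X\cap D_S$ is a proper closed subset of $X$, so $0\leq\delta(X\cap D_S)\leq k-1$ and $|X\cap D_S|\leq F(k-1)$. By \eqref{eq:sum} and Lemma \ref{lem:support}(ii), at most $k$ sets $S'$ have $\delta_{S'}(X)>0$. By Lemma \ref{lem:support}(iii), the support of every point of $X$ is a (possibly empty) union of such sets. So the points of $X$ have at most $2^k$ different supports, and
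\[
|X|\leq2^kF(k-1)\leq F(k).
\]

Axiom (A2) holds because an edge and any edge which is a restriction of it lie in a common $D_S$.

It remains to colour. Call a pair $(x,a)$ \emph{old} if $\supp(x)\cup\supp(a)\neq[n]$, and \emph{new} otherwise. Old pairs are those contained in some $D_S$, and by (a) their colours are already well defined. For a new pair $(x,a)$ put $h(x,a)=0$ and
\[
c(x,a)=\begin{cases}e(a)&\text{if $a=a(e)$ for some (necessarily unique) edge $e$,}\\ 1&\text{otherwise.}\end{cases}
\]
Let $e$ be an edge and $x\notin\dom(e)$. If $\supp(x)\cup\supp(e)\neq[n]$, then $x$ and $e$ lie in a common $D_S$, where (A3) and (A4) hold. Otherwise the pair $(x,a(e))$ is new, since $a(e)$ has the same support as $e$. Then $a(e)$ witnesses both (A3) and (A4).
\end{proof}

For $n=2$ condition (b) is vacuous. So any $B_1,B_2\in\K$ which meet in a common closed substructure have an amalgam in $\K$, with underlying set $B_1\cup B_2$, in which both are closed.

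\subsection{The theory $T^*$}\label{sub:generic}

Using this amalgamation, build a chain $M_0\leq M_1\leq\cdots$ in $\K$ such that, whenever $A\leq M_k$ and $A\leq B\in\K$, the structure $B$ embeds over $A$ as a closed subset of some later $M_l$. There are only countably many requirements to meet. The union $M$ is an infinite model of $T$, and each $M_k$ is closed in it. Let $T^+=Th(M)$, and let $\C$ be a monster model of $T^+$.

\begin{Proposition}\label{prop:generic}
\begin{enumerate}[(i)]
\item $T^+$ is $\omega$-categorical and has a unique $1$-type over $\emptyset$.
\item Isomorphisms between finite closed subsets of $\C$ are elementary.
\item If $A\leq\C$ and $A\leq B\in\K$, then $B$ embeds over $A$ as a closed subset of $\C$.
\item $\acl(X)=\cl(X)$ for finite $X\subseteq\C$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By construction (iii) holds with $M$ in place of $\C$. A back-and-forth argument then shows that isomorphisms between finite closed subsets of $M$ extend to automorphisms. So the orbit of an $m$-tuple is determined by the isomorphism type of its closure, with the tuple marked. As the closure has at most $F(m)$ points, there are finitely many orbits, and $T^+$ is $\omega$-categorical. Singletons are closed and, by (A1), contain no edges. This gives (i).

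For tuples of a given length, being closed is a first order property, because a set witnessing that $A$ is not closed has at most $F(\delta(A))$ points. Every finite tuple from $\C$ has the type of a tuple from $M$. So (ii) and (iii) pass from $M$ to $\C$.

The set $A=\cl(X)$ is finite and $\Aut(\C/X)$-invariant, so $A\subseteq\acl(X)$. Let $b\notin A$ and $B=\cl(A\cup\{b\})$. By repeated amalgamation and (iii), $\C$ contains arbitrarily many closed copies of $B$ over $A$, any two of which meet in $A$. By (ii), $b\notin\acl(A)$.
\end{proof}

Let $T^*$ be the reduct of $T^+$ to the finite binary language $L$. Nothing is lost in this reduct:

\begin{Lemma}\label{lem:definable}
Each $R_z$ is definable without parameters in $L$.
\end{Lemma}
\begin{proof}
Let $Z\subseteq\C$ be finite and nonempty. Call a function $z:Z\to[4]$ \emph{omitted} if there is no $x\notin Z$ with $h(x,a)=z(a)$ for all $a\in Z$. For $Z$ of a given size this is expressed in $L$. We claim that $z$ is omitted if and only if some restriction of $z$ is an edge. By (A2), it follows that the edges are exactly the minimal omitted functions, which proves the lemma.

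One direction of the claim is (A4). For the other, suppose that no restriction of $z$ is an edge. Let $A=\cl(Z)$, and pick $x_0\in\C\setminus A$. Form a structure $B=A\cup\{x\}$ with a new point $x$ and no new edges. For $a\in A$ put
\[
c(x,a)=c(x_0,a),\quad c(a,x)=1,\quad h(a,x)=0,\quad
h(x,a)=\begin{cases}z(a)&a\in Z,\\0&a\notin Z.\end{cases}
\]
Adding $x$ to a subset of $A$ raises $\delta$ by $1$, so (A1) holds and $A\leq B$. Axiom (A2) is unaffected, and (A3) holds for $x$ because it holds for $x_0$. For (A4), an edge which does not lie in $Z$ has a point $a$ with $h(x,a)=0$, while an edge lying in $Z$ differs from $z$ somewhere. So $B\in\K$, and Proposition \ref{prop:generic}(iii) shows that $z$ is not omitted.
\end{proof}

Thus $T^*$ and $T^+$ have the same definable sets and the same automorphisms, and we no longer distinguish them.

\subsection{Simplicity}\label{sub:simple}

We say \emph{$d$-independent} for independent in the sense of the pregeometry $\acl$, whose dimension function is $d$.

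\begin{Lemma}\label{lem:namalg}
For every $n\geq2$, $T^*$ satisfies Definition \ref{def:namalg} with $d$-independence in place of independence.
\end{Lemma}
\begin{proof}
Take an $n$-amalgamation problem. The image of each $f_{S,S'}$ is closed. By $d$-independence, inside any set of the system the images of $D_S$ and $D_{S'}$ meet exactly in the image of $D_{S\cap S'}$. Hence each element of a set of the system comes from a least $S$, and from a unique element of that $D_S$. Renaming elements accordingly, we obtain members of $\K$ satisfying Definition \ref{def:system}(a), in which the maps have become inclusions.

On closed sets $\delta=d$, so the equation in (b) expresses $d$-independence. If $\bigcup_{i\in S}D_i\subseteq X\subseteq D_S$, then $\delta(X)\geq d(\bigcup_{i\in S}D_i)=\delta(D_S)$. So we have an $n$-system.

Let $D$ be given by Proposition \ref{prop:amalg}, and embed it in $\C$ as a closed set. The resulting embeddings of the $D_S$ have closed images, so they are elementary. The closure of $\bigcup_iD_i$ therefore contains every $D_S$, and so it equals $D$. The formula for $\delta(D)$ says that the $D_i$ are $d$-independent over $D_\emptyset$.
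\end{proof}

The case $n=3$ is the independence theorem over a finite closed set $A$. Explicitly, suppose that $b_1,b_2$ are $d$-independent over $A$, that $\tp(a_1/A)=\tp(a_2/A)$, and that $a_j,b_j$ are $d$-independent over $A$ for $j=1,2$. Then some realization of $\tp(a_1/Ab_1)\cup\tp(a_2/Ab_2)$ is $d$-independent from $b_1b_2$ over $A$. To see this, take
\[
D_\emptyset=A,\quad D_j=\cl(Ab_j),\quad D_3=\cl(Aa_1),
\]
\[
D_{\{1,2\}}=\cl(Ab_1b_2),\quad D_{\{j,3\}}=\cl(Ab_ja_j)\qquad(j=1,2).
\]
All the maps are inclusions, except that $D_3\to D_{\{2,3\}}$ is induced by an automorphism over $A$ taking $a_1$ to $a_2$.

\begin{Proposition}\label{prop:simple}
A formula $\phi(x,b)$ in one variable with infinitely many solutions does not divide over $\emptyset$. Consequently $T^*$ is supersimple of $SU$-rank $1$, and nonforking independence is $d$-independence.
\end{Proposition}
\begin{proof}
Let $(b_i:i<\omega)$ be indiscernible with $b_0=b$. The integers $d(b_i/b_0\ldots b_{i-1})$ are nonincreasing, so they are constant from some $k$ on. Let $A=\cl(b_0\ldots b_{k-1})$. For $i\geq k$, indiscernibility gives
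\[
d(b_i/A)=d(b_k/A)=d(b_i/b_0\ldots b_{i-1}),
\]
so $(b_i:i\geq k)$ is $d$-independent over $A$. There are finitely many types over $A$, so there is an infinite set $I$ of indices $i\geq k$ on which $\tp(b_i/A)$ is constant.

For $i\in I$ choose $a_i\notin\cl(Ab_i)$ satisfying $\phi(x,b_i)$, with $\tp(a_ib_i/A)$ independent of $i$. By the independence theorem and induction, for every finite $J\subseteq I$ the type $\bigcup_{i\in J}\tp(a_i/Ab_i)$ has a realization outside $\cl(A\cup\bigcup_{i\in J}b_i)$. By indiscernibility, $\{\phi(x,b_i):i<\omega\}$ is consistent.

Thus a complete $1$-type over any set either does not divide over $\emptyset$, or is algebraic and so does not divide over a finite subset of its domain. Simplicity can be tested on $1$-types, so $T^*$ is simple and forking equals dividing. The only forking extensions of a $1$-type are then algebraic, which is to say that the $SU$-rank is $1$. In $SU$-rank $1$, nonforking independence is independence in the pregeometry $\acl$.
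\end{proof}

This completes the proof of Theorem \ref{thm:main}(i).

\subsection{Measures and the proof of Theorem \ref{thm:main}}\label{sub:measures}

For a finite closed set $A$ and a function $\alpha:A\to[4]$, let
\[
X_\alpha=\{x\in\C\setminus A: c(x,a)=\alpha(a)\text{ for all }a\in A\}.
\]
These finitely many $A$-definable sets partition $\C\setminus A$. When $A=\emptyset$ there is just one of them, namely $\C$.

\begin{Lemma}\label{lem:twelve}
Suppose $X_\alpha\neq\emptyset$. Then there are points $y_{ij}\notin A$, for $i\in[4]$ and $j\in[3]$, all with the same type over $A$, such that for each $i\in[4]$ and each $x\in X_\alpha\setminus\{y_{i1},y_{i2},y_{i3}\}$ there is $j\in[3]$ with $c(x,y_{ij})=i$.
\end{Lemma}
\begin{proof}
Applying (A3) to an element of $X_\alpha$, we see that every edge lying in $A$ agrees with $\alpha$ at some point. Choose $\beta:A\to[4]$ with $\beta(a)\neq\alpha(a)$ for all $a\in A$.

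Fix $i\in[4]$. Form a structure $B=A\cup Y$, where $Y=\{y_{i1},y_{i2},y_{i3}\}$ consists of three new points. Add one new edge $e_i$, with domain all of $B$, equal to $\beta$ on $A$ and to $i$ on $Y$. Put $c(y,a)=\alpha(a)$ for $y\in Y$ and $a\in A$. On all other pairs meeting $Y$ put $c=1$, and on all pairs meeting $Y$ put $h=0$.

We check that $B\in\K$. We have
\[
\delta(X)=\delta(X\cap A)+|X\cap Y|\quad\text{for }X\subsetneq B,\qquad\delta(B)=\delta(A)+2.
\]
So (A1) follows because $F$ is strictly increasing and $F(k+2)\geq F(k)+3$. An edge lying in $A$ agrees with $\alpha$ somewhere, so it is not a restriction of $\beta$. This gives (A2). For edges lying in $A$ and $x\in Y$, axiom (A3) holds by the first sentence of the proof, and (A4) holds as $h(x,a)=0$. For $e_i$ both axioms are vacuous, since $B$ has no point outside $\dom(e_i)$.

The displayed values of $\delta$ also show that $A$ and each $A\cup\{y_{ij}\}$ are closed in $B$. Embed $B$ over $A$ as a closed subset of $\C$, and do this for each $i$. The twelve sets $A\cup\{y_{ij}\}$ are then closed in $\C$. None of them contains the domain of a new edge, and they are coloured in the same way, so they are isomorphic over $A$. By Proposition \ref{prop:generic}(ii), the $y_{ij}$ have the same type over $A$.

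Finally let $x\in X_\alpha\setminus\{y_{i1},y_{i2},y_{i3}\}$. Then $x\notin\dom(e_i)$, so by (A3) in $\C$ we have $c(x,a)=e_i(a)$ for some $a\in\dom(e_i)$. This $a$ is not in $A$, since $\alpha$ and $\beta$ differ everywhere. So it is one of the $y_{ij}$.
\end{proof}

\begin{Proposition}\label{prop:null}
If $\mu$ is an $A$-invariant Keisler measure in one variable, then $\mu(X_\alpha)=0$.
\end{Proposition}
\begin{proof}
We may assume $X_\alpha\neq\emptyset$. Take the $y_{ij}$ from Lemma \ref{lem:twelve}, and let $y=y_{11}$. Each $y_{ij}$ has infinitely many conjugates over $A$, so $\mu(\{y_{ij}\})=0$. For $v\notin A$ put
\[
Z_i(v)=\{x\in X_\alpha:x\neq v,\ c(x,v)=i\}.
\]
By the lemma and invariance, for each $i\in[4]$,
\[
\mu(X_\alpha)\leq\sum_{j\in[3]}\mu(Z_i(y_{ij}))=3\mu(Z_i(y)).
\]
The four sets $Z_i(y)$ are disjoint subsets of $X_\alpha$. Summing over $i$ gives $4\mu(X_\alpha)\leq3\mu(X_\alpha)$.
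\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $A$ be finite. An $A$-invariant measure is also invariant over the finite closed set $\acl(A)$, so we may assume that $A$ is closed. In one variable, Proposition \ref{prop:null} gives $\mu(\C\setminus A)=\sum_\alpha\mu(X_\alpha)=0$. In several variables, apply this to each marginal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
As $\acl(\emptyset)=\emptyset$, there is no $\emptyset$-invariant measure. For finite $A$, a nonalgebraic $1$-type over $A$ extends to no $A$-invariant measure. This gives (i). Parts (ii) and (iii) follow from Theorem \ref{thm:main}(ii) together with Fact \ref{fact:limits}(ii) and (iii) respectively.
\end{proof}

\section{An amenable theory where forking is not detected over any finite set}\label{sec:amenable}

In this section we prove Theorem \ref{thm:amenable}. The idea is to permit one constant colouring, and to show that invariant measures are forced to use it. Let $T_1$ be $T$ together with the axiom
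\begin{enumerate}
\item[(A5)] every edge takes the value $1$ somewhere.
\end{enumerate}
No argument in Sections \ref{sub:univ}--\ref{sub:simple} creates a new edge. So those sections apply without change to the class $\K_1$ of finite models of $T_1$. They give an $L$-theory $T_1^*$ with the properties in Theorem \ref{thm:main}(i). In this section $\C$ is a monster model of $T_1^*$.

\begin{Proposition}
$T_1^*$ is extremely amenable.
\end{Proposition}
\begin{proof}
Since every finite tuple extends to an enumeration of its closure, it is enough to find an invariant global extension of the type of a finite closed set $B$.

For finite $C\leq\C$, let $B\sqcup C$ be the disjoint union of $C$ with a copy of $B$, with no further edges, and with $c=1$ and $h=0$ on all pairs between the two parts. Its hypergraph is that of the amalgam over $\emptyset$ in Proposition \ref{prop:amalg}. So (A1) and (A2) hold, and both parts are closed. If $e$ lies in one part and $x$ in the other, then (A3) holds by (A5), and (A4) holds as $h=0$. Thus $B\sqcup C\in\K_1$.

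Embedding $B\sqcup C$ over $C$ as a closed set gives a complete type $p_C$ over $C$ extending $\tp(B)$. It does not depend on the embedding, by Proposition \ref{prop:generic}(ii). If $C\subseteq C'$ are both closed, then $B\sqcup C\leq B\sqcup C'$, so $p_C\subseteq p_{C'}$. The union of the $p_C$ is a global type. It is invariant because an automorphism $\sigma$ takes $p_C$ to $p_{\sigma(C)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
Fix a point $b$, and let $\phi(x,b)$ say that $x\neq b$ and $c(x,b)=2$. By Proposition \ref{prop:generic}(iii), applied to a structure with two points, this formula has a solution. That solution lies outside $\acl(b)=\{b\}$. So $\phi(x,b)$ has infinitely many solutions, and by Proposition \ref{prop:simple} it does not fork over $\emptyset$.

Let $A$ be finite, let $\mu$ be $A$-invariant, and put $A'=\cl(A\cup\{b\})$. Consider any $\alpha:A'\to[4]$ with $\alpha(b)=2$. In the proof of Lemma \ref{lem:twelve}, applied to $A'$ and $\alpha$, we can choose $\beta(b)=1$. The new edges then satisfy (A5), so the lemma holds for this $\alpha$ in $T_1^*$. As $\mu$ is $A'$-invariant, the proof of Proposition \ref{prop:null} gives $\mu(X_\alpha)=0$.

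These sets $X_\alpha$ cover $\phi(\C,b)\setminus A'$. Each of the finitely many points of $A'\setminus\acl(A)$ has infinitely many conjugates over $A$, and so has measure $0$. Hence $\mu(\phi(\C,b)\setminus\acl(A))=0$.
\end{proof}

\section{Imaginaries and additional remarks}\label{sec:add}

We return to $T^*$.

\subsection{Imaginary sorts}

We show that passing to $(T^*)^{eq}$ does not produce further measures. The first step is a property familiar from other Hrushovski constructions, for which we include a proof.

\begin{Lemma}\label{lem:gei}
Let $u$ be an imaginary and let $A$ be the set of real elements in $\acl^{eq}(u)$. Then $A$ is finite and $u\in\acl^{eq}(A)$.
\end{Lemma}
\begin{proof}
Choose a finite closed $B$ with $u\in\dcl^{eq}(B)$. Then $A\subseteq B$, so $A$ is finite and closed. Let $B',B''$ realize $\tp(B/u)$, with $B,B',B''$ independent over $u$, and put $E=\cl(B'\cup B'')$. Independence over $u$ gives $B'\cap B''=B\cap E=A$. As $u$ is definable over each of $B'$ and $B''$, the set $B$ is independent from $E$ over each of them.

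Let $U$ be the least superset of $B\cup E$ with $\delta(U)=d(B\cup E)$, which exists by the proof of Lemma \ref{lem:closed}(iii). Put $W=U\setminus E$ and $V=\cl(B\cup B')$. The sets $V$ and $E$ are independent over $B'$, so $V\cap E=B'$ and
\[
d(B\cup E)\leq\delta(V\cup E)\leq\delta(V)+\delta(E)-\delta(B')=d(B\cup E).
\]
Equality holds throughout. Therefore $U\subseteq V\cup E$, and every edge lying in $V\cup E$ lies in $V$ or in $E$. So an edge which lies in $U$ and meets $W$ can meet $E$ only inside $B'$. By symmetry it can meet $E$ only inside $B''$, hence only inside $A$. It follows that
\[
\delta(A\cup W)-\delta(A)=\delta(U)-\delta(E)=d(B/E).
\]
Since $B\subseteq A\cup W$, we get $d(B/A)\leq d(B/E)$, so $B$ is independent from $E$ over $A$. As $u$ is definable over each of $B$ and $E$, we conclude that $u\in\acl^{eq}(A)$.
\end{proof}

\begin{Corollary}
Let $A$ be a finite set of imaginaries. Every $A$-invariant Keisler measure $\mu$ on a sort $Q$ of $(T^*)^{eq}$ is concentrated on the finite set $Q\cap\acl^{eq}(A)$.
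\end{Corollary}
\begin{proof}
Choose a finite closed real set $A'$ with $A\subseteq\dcl^{eq}(A')$. For $u\in Q$, let $N(u)$ be the set of real elements of $\acl^{eq}(u)$ outside $A'$. By $\omega$-categoricity these finite sets have bounded size and are uniformly definable over $A'$. Let $Q_0=\{u\in Q:N(u)=\emptyset\}$. By Lemma \ref{lem:gei}, $Q_0\subseteq\acl^{eq}(A')$, so $Q_0$ is finite.

For a definable subset $X$ of the home sort put
\[
\nu(X)=\int_{Q\setminus Q_0}\frac{|N(u)\cap X|}{|N(u)|}\,d\mu(u).
\]
The integrand takes finitely many values, each on a definable set. So $\nu$ is a well defined, finitely additive, $A'$-invariant measure, with $\nu(A')=0$ and total mass $\mu(Q\setminus Q_0)$. By Theorem \ref{thm:main}(ii) this mass is $0$. Finally, points of $Q_0$ outside $\acl^{eq}(A)$ have measure $0$ by invariance.
\end{proof}

\subsection{Small theories and finite homogeneity}

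\begin{Remark}
By \cite[Corollary 4.16]{CHK}, in a small theory every nonempty $\emptyset$-definable set carries a Keisler measure invariant under all \emph{definable} automorphisms. The cyclic order shows that ``definable'' cannot be dropped, but it does so for a reason that is impossible in a simple theory: the formula $x=x$ forks over $\emptyset$. Theorem \ref{thm:main} shows that the word cannot be dropped even in $SU$-rank $1$. Indeed, the proof of Proposition \ref{prop:null} exhibits a paradoxical decomposition with respect to $\Aut(\C/A)$. Up to finite sets, four copies of $X_\alpha$ are moved piecewise into three, by sending the part of the $i$th copy covered by $Z_i(y_{ij})$ into $Z_i(y)$ in the $j$th copy.
\end{Remark}

Although the language of $T^*$ is finite and binary, no finite relational language with the same definable sets gives it quantifier elimination. To see this, let $m\geq3$, and take an $m$-element set with $c=1$ and $h=0$ everywhere. Give it either no edges, or one edge whose domain is the whole set. Both structures are in $\K$, and in both all subsets with at most $m-2$ elements are closed. Embedding them as closed sets gives two $m$-tuples with different types, whose corresponding $(m-2)$-subtuples have the same types. So our construction leaves the following open.

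\begin{Question}
Is every simple theory with quantifier elimination in a finite relational language amenable?
\end{Question}

Baldwin, Freitag and Mutchnik \cite[Theorem 6.2]{BFM} proved that such theories are one-based. By the result of \cite{BJM} quoted in the introduction, a counterexample would also have to fail disjoint $n$-amalgamation for some $n$. It would therefore have to be of a different kind from $T^*$.

\begin{thebibliography}{99}

\bibitem{BFM} J. Baldwin, J. Freitag and S. Mutchnik, \emph{Simple homogeneous structures and indiscernible sequence invariants}, arXiv:2405.08211.

\bibitem{BJM} S. Braunfeld, C. Jahel and P. Marimon, \emph{When invariance implies exchangeability (and applications to invariant Keisler measures)}, arXiv:2408.08370.

\bibitem{Chernikov} A. Chernikov, \emph{A counterexample to Petrykowski's conjecture}, arXiv:2609.05711.

\bibitem{CHK} A. Chernikov, E. Hrushovski, A. Kruckman, K. Krupi\'nski, S. Moconja, A. Pillay and N. Ramsey, \emph{Invariant measures in simple and in small theories}, J. Math. Log. 23 (2023), no.~2, 2250025; arXiv:2105.07281.

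\bibitem{Evans} D. M. Evans, \emph{$\aleph_0$-categorical structures with a predimension}, Ann. Pure Appl. Logic 116 (2002), 157--186.

\bibitem{EHN} D. M. Evans, J. Hubi\v cka and J. Ne\v set\v ril, \emph{Automorphism groups and Ramsey properties of sparse graphs}, Proc. London Math. Soc. 119 (2019), 515--546.

\bibitem{Hrushovski} E. Hrushovski, \emph{Simplicity and the Lascar group}, unpublished notes, 1997.

\bibitem{HKP} E. Hrushovski, K. Krupi\'nski and A. Pillay, \emph{On first order amenability}, arXiv:2004.08306.

\bibitem{Marimon1} P. Marimon, \emph{On the non-measurability of $\omega$-categorical Hrushovski constructions}, arXiv:2208.06323.

\bibitem{Marimon2} P. Marimon, \emph{Invariant Keisler measures for $\omega$-categorical structures}, arXiv:2211.14628.

\bibitem{Wagner} F. O. Wagner, \emph{Simple Theories}, Kluwer Academic Publishers, 2000.

\end{thebibliography}

\end{document}
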